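\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\F{\mathbb{F}}
\def\p{\mathfrak{p}}
\def\e{\varepsilon}
\def\cB{\mathcal{B}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\cO{\mathcal{O}}
\def\dg{\operatorname{dg}}
\def\ev{\operatorname{ev}}
\newcommand{\heading}[1]{\bigskip\centerline{\bf #1}\nobreak\medskip}
\begin{document}

\centerline{\bf THE THEOREMS OF ROTH AND SCHMIDT FOR ALMOST ALL}
\centerline{\bf ALGEBRAIC POWER SERIES IN $\F_q((T^{-1}))$}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} Roth's theorem is false for power series over a finite field, and the classical counterexamples are hyperquadratic. We show that this failure is rare. Fix $\F_q$ and $\e>0$. Among the algebraic power series of a given degree, ordered by height, almost all have approximation exponent at most $2+\e$. The same is true within the hyperquadratic series of a given order, and within every absolutely irreducible homogeneous family. More generally, almost all members of such a family satisfy Schmidt's inequality for linear forms, with an explicit constant and with no exceptional solution.

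\medskip
\noindent\emph{Keywords:} Continued fractions, Diophantine approximation, Fields of power series, Finite fields.

\noindent\emph{Mathematics Subject Classification:} 11J61, 11J68, 11J70, 11J87.

\heading{1. Introduction}

Let $\F_q$ be a finite field of characteristic $p$. We put $A=\F_q[T]$, $K=\F_q(T)$ and $\F(q)=\F_q((T^{-1}))$. The absolute value $|x|=q^{\deg x}$, and with it the degree, is extended to an algebraic closure of $\F(q)$. We denote by $K^s$ the separable closure of $K$ in this field, and by $\cO$ the ring of the $x\in\F(q)$ with $\deg x\le0$. The degree of a vector or a matrix is the largest degree of its entries.

An irrational $\alpha\in\F(q)$ has a continued fraction $[a_1,a_2,\dots]$, and its approximation exponent is
$$\nu(\alpha)=2+\limsup_{j\to\infty}\frac{\deg a_{j+1}}{\deg a_2+\dots+\deg a_j}.$$
For $n\ge1$, let $w_n(\alpha)$ be the supremum of the $w$ such that $0<|x_0+x_1\alpha+\dots+x_n\alpha^n|\le(\max|x_i|)^{-w}$ has infinitely many solutions in $A^{n+1}$. Thus $\nu=w_1+1$. For real algebraic numbers of degree $d>n$, the theorems of Roth and Schmidt [S1] give $\nu=2$ and $w_n=n$.

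Both statements fail in $\F(q)$. Mahler [M2] showed that Liouville's bound $\nu\le d$ can be attained. His example is \emph{hyperquadratic}, that is, an irrational root of an equation
$$u_3X^{r+1}+u_2X^r+u_1X+u_0=0,\qquad u_i\in A,\quad r\text{ a power of }p.$$
Every cubic element is of this kind. The continued fractions of special hyperquadratic series have been determined by Baum and Sweet [BS], by Mills and Robbins [MR] and, for a large family, by Lasjaunias [L]. Schmidt [S2] and Thakur [T1] obtained every rational exponent greater than $2$ in this way. Thakur [T2] also found algebraic series with $\nu=2$ and $w_2$ arbitrarily large.

These expansions require very particular coefficients, and one would like to know what happens for an equation taken at random. For elements which are not hyperquadratic, Lasjaunias and de Mathan [LM], following Osgood [O1] and Voloch [V], proved $\nu\le[d/2]+1$. Kim, Thakur and Voloch [KTV] bounded $\nu$ in terms of a Kodaira--Spencer rank. They approached Roth's value for general elements by assuming a version of Vojta's conjecture. We refer to [T3] for a survey. As far as we know, the literature contains no unconditional bound near $2$ for typical elements, and nothing beyond Liouville's bound for typical cubic or hyperquadratic ones.

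We prove that the values of Roth and Schmidt are the typical ones, up to $\e$, in every degree and over every finite field. For instance, for almost all hyperquadratic equations of order $r$ with $\deg u_i\le H$, each root $\alpha\in\F(q)$ satisfies
$$|\alpha-P/Q|\ge q^{-\e H}|Q|^{-2-\e}\qquad\text{for all }P,Q\in A,\ Q\ne0.$$

Section 2 collects some classical tools. In Section 3 we state Proposition A, by which a very good approximation of large height produces one of moderate height. The main result, Theorem B, is stated in Section 4, together with its application to continued fractions, Corollary C. The proofs are given in Section 5.

\heading{2. Derivatives and reduced bases}

The Hasse derivatives $D_j$ are defined by $x(T+z)=\sum_j(D_jx)z^j$. They act on $\F(q)$, where $\deg D_jx\le\deg x$. They also act on $K^s$, where they commute with the Galois group over $K$, and the two actions agree on $K^s\cap\F(q)$.

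If $N$ is a power of $p$ and $j<N$, then $D_j(a^Nx)=a^ND_jx$. Elements $x_1,\dots,x_k$ of a finite separable extension $E$ of $K$ are linearly independent over the field $E^N$ of $N$-th powers if and only if
$$\det(D_{j_a}x_b)_{a,b}\neq0\quad\text{for some }j_1,\dots,j_k<N \eqno{(1)}$$
(see [GV]). Indeed $1,T,\dots,T^{N-1}$ is a basis of $E$ over $E^N$, and the matrix $(D_jT^b)_{j,b<N}$ is unitriangular. We shall use the following form of Eisenstein's theorem.

\noindent{\bf Lemma 1.} \emph{Let $\Phi(z,X)$ be a polynomial of degree at most $d$ in $X$ over an ultrametric field, and write $\deg=\log_q|\cdot|$. Let $\alpha$ be a simple root of $\Phi(0,X)$. Suppose that $\alpha$, $1/\Phi_X(0,\alpha)$ and the coefficients of $\Phi$ have degree at most $t$, where $t\ge0$. Then the root $\alpha+\sum_{j\ge1}\alpha_jz^j$ of $\Phi$ satisfies $\deg\alpha_j\le(2j-1)(d+2)t$.}

\noindent Proof: The equation $\Phi(z,\alpha+Y)=0$ can be written $Y=\sum\gamma_{ab}z^aY^b$, with $2a+b\ge2$ and $\deg\gamma_{ab}\le(d+2)t$. The bound follows by induction on $j$.

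Now let $\theta=(\theta_1,\dots,\theta_n)\in\F(q)^n$. We consider the linear forms
$$L_0(x)=x_0+\theta_1x_1+\dots+\theta_nx_n,\qquad L_i(x)=x_i\quad(1\le i\le n),$$
and the dual forms $L_0^*(y)=y_0$, $L_i^*(y)=y_i-\theta_iy_0$. We have
$$x\cdot y=\sum_{i=0}^nL_i(x)L_i^*(y).\eqno{(2)}$$
A \emph{weight} is a vector of integers $c=(c_0,\dots,c_n)$ with $c_1,\dots,c_n\ge0$ and $c_0+\dots+c_n=0$. We put
$$|c|=c_1+\dots+c_n,\qquad \deg_cx=\max_i(\deg L_i(x)-c_i).$$
By Mahler's reduction theorem [M1], there are a basis $b_0,\dots,b_n$ of $A^{n+1}$ and integers $\lambda_0\le\dots\le\lambda_n$ such that
$$\big(T^{-c_i-\lambda_j}L_i(b_j)\big)_{i,j}\in GL_{n+1}(\cO).\eqno{(3)}$$
It follows that $\sum\lambda_j=0$ and that $\lambda_0$ is the minimum of $\deg_c$ on $A^{n+1}\setminus\{0\}$. Clearly $\lambda_0\ge-|c|$. Inverting (3), we see that the dual basis $b_0^*,\dots,b_n^*$ satisfies
$$\deg L_i^*(b_j^*)\le-c_i-\lambda_j.\eqno{(4)}$$

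\heading{3. Unstable points and the Frobenius map}

We say that $\theta\in\F(q)^n$ is \emph{$(h,\e)$-unstable} if $\lambda_0\le-\e h$ for some weight $c$ with $|c|\le h$. This property persists when $h$ is replaced by its integer part.

Let $S\geq 1$ be an integer and $N_0$ a power of $q$. A finite subset of $K^s$ is called \emph{$(S,N_0)$-regular} if monomials of degree at most $S$ in its elements are linearly independent over $(K^s)^{N_0}$ whenever they are so over $\overline{\F}_q$.

\noindent{\bf Proposition A.} \emph{Let $n,d_0\ge1$ and $0<\e\le1$. There exist an integer $S$ and, for each power $N_0$ of $q$, a constant $C\ge1$ with the following property. Let $H\ge1$. Let $f\in A[X]$ be separable, of degree at most $d_0$, with coefficients of degree at most $H$ and with an $(S,N_0)$-regular set of roots. Let $\theta_1,\dots,\theta_n\in\F(q)$ be roots of $f$. If $\theta$ is $(h,\e)$-unstable for some $h\ge H$, then it is $(h',\e')$-unstable for some $h'$, where}
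$$H\le h'\le CH\qquad\text{and}\qquad \e'=\frac{\e}{4n(n+1)}.$$

The proof applies a Wronskian to spaces of monomials in the conjugates of the $\theta_i$. This device is due to Osgood [O2] and Steinmetz [St], and was used for function fields by Wang [W]. In characteristic $p$ it leads to a linear relation whose coefficients are $N$-th powers, and we then lower the exponent $N$. A comparable use of the Frobenius map is familiar for unit equations (see [DM]). What matters here is that the bound for $h'$ is linear in $H$.

\heading{4. Families of algebraic power series}

Let $U=(U_0,\dots,U_m)$ be indeterminates. A \emph{family} consists of the following data.

1) A polynomial $F\in A[U,X]$ which is homogeneous in $U$, separable of degree $d\ge2$ in $X$, and irreducible in $\overline K[U,X]$.

2) Polynomials $\Theta_1,\dots,\Theta_n\in K(U)[X]$ of degree less than $d$, whose coefficients are homogeneous of degree $0$, such that $1,\Theta_1,\dots,\Theta_n$ are linearly independent over $K(U)$.

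One can always take $\Theta_i=X^i$ for $1\le i\le d-1$. For an integer $H\geq 1$, we let $B(H)$ be the set of $u\in A^{m+1}$ with $\deg u\le H$.

\noindent{\bf Theorem B.} \emph{Let a family and $\e>0$ be given. There exists $\rho>0$ such that, for $H$ large enough, all $u\in B(H)$ outside a subset of proportion at most $q^{-\rho H}$ have the following property. For every root $\alpha\in\F(q)$ of $F(u,X)$, the elements $\theta_i=\Theta_i(u,\alpha)$ are defined, and}
$$|x_0+x_1\theta_1+\dots+x_n\theta_n|\ \ge\ q^{-\e H}\prod_{i=1}^n\max(1,|x_i|)^{-1-\e}\eqno{(5)}$$
\emph{holds for every nonzero $(x_0,\dots,x_n)\in A^{n+1}$.}

The homogeneity of $F$ cannot be dropped. For $r>2$ a power of $p$ and any nonconstant $u$, the equation $u(X^r-X)+1=0$ has the root $\sum_{i\ge0}u^{-r^i}$, whose exponent is $r$. Nor is irreducibility over $K$ sufficient: if $\beta$ is a fixed algebraic series with $\nu(\beta)>2$, all the nonzero elements $u_0\beta/u_1$ have the same exponent as $\beta$.

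\noindent{\bf Corollary C.} \emph{Let $d\ge2$ and $\e>0$. Let $I\subset\{0,\dots,d\}$ contain $0$, $d$ and an integer prime to $p$. Consider those equations
$$\sum_{i\in I}u_iX^i=0,\qquad u_i\in A,\quad\deg u_i\le H,$$
which have a root in $\F(q)$. There exists $\rho>0$ such that, outside a proportion $O(q^{-\rho H})$ of them, every root $\alpha=[a_1,a_2,\dots]\in\F(q)$ has degree $d$ and satisfies
$$\deg a_{j+1}\le\e\,(H+\deg a_2+\dots+\deg a_j)\qquad\text{for all }j\ge1,$$
$$2\le\nu(\alpha)\le2+\e,\qquad n\le w_n(\alpha)\le n+\e\quad\text{for }1\le n<d.$$}

The choice $I=\{0,\dots,d\}$ gives all algebraic series of degree $d$. The choice $I=\{0,1,r,r+1\}$ gives the hyperquadratic series of order $r$, and $I=\{0,d\}$ with $p\nmid d$ gives the $d$-th roots of rational functions.

So $\nu(\alpha)$ tends to $2$ in probability as the height grows. We do not prove that it is usually equal to $2$, nor do we decide whether the partial quotients are usually unbounded. We conjecture that $\nu(\alpha)>2$ for almost all cubic series, in which case the $\e$ in Corollary C cannot be removed.

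\heading{5. Proofs of Proposition A, Theorem B and Corollary C}

\noindent\emph{Proof of Proposition A:}

Put $\eta=\e/(2n(n+1))$ and choose $S$ with $(1+\eta)^S>(S+1)^{d_0}$. In this proof the implied constants depend only on $q,n,d_0,\e$.

Let $E$ be the splitting field of $f$ over $K$, with constant field $\F'$ and genus $g$. We have $\#\F'\le q^{d_0!}$. We also have $g=O(H)$: Riemann's inequality bounds the genus of the field of one root by $(d_0-1)(H-1)$, and Castelnuovo's inequality then applies to the compositum ([Sti], Section 3.11).

For a place $\p$ of $E$ let $\deg_\p=\log_q|\cdot|_\p$, where $|\cdot|_\p$ extends the normalized absolute value of $K$. Let $n_\p$ be the local degree divided by $[E:K]$. Thus $\sum n_\p\deg_\p x=0$ for $x\ne0$, and $\sum_{\p|\infty}n_\p=1$. For $\p|\infty$ we choose $\sigma_\p\in\operatorname{Gal}(E/K)$ with $\deg_\p x=\deg\sigma_\p x$. We put $\theta_{i,\p}=\sigma_\p^{-1}\theta_i$, which is a root of $f$.

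For each root $\alpha$ of $f$, the Weil heights of $\alpha$ and $1/f'(\alpha)$ are $O(H)$. Lemma 1, applied to $f(T+z,X)$ at each place, therefore gives numbers $t_\p\ge0$ such that
$$\sum_\p n_\p t_\p=O(H),\qquad\deg_\p D_j\mu\le(j+1)t_\p\quad(j\ge0)\eqno{(6)}$$
for every monomial $\mu$ of degree at most $S$ in the roots.

Let $C_1\ge1$ be a large constant, depending on $q,n,d_0,\e$, and put $C=q^{2d_0!}C_1N_0$. We may assume $h>CH$. Let $N'$ be the least power of $\#\F'$ with $N'\ge N_0$. There is a power $N\ge N'$ of $\#\F'$ such that
$$C_1H\le h/N<(\#\F')C_1H.$$
We put $h'=N'h/N$, so that $H\le h'\le CH$.

Let $c$ be a weight with $|c|\le h$ and $\lambda_0\le-\e h$. Then $\lambda_n\ge\e h/n$. By (4), the vector $y=b_n^*$ satisfies
$$\deg L_i^*(y)\le-c_i-\e h/n\qquad(0\le i\le n).\eqno{(7)}$$
Define a weight $c^*$ by $c_i^*=\lfloor c_i/N\rfloor$ for $i\ge1$. Then $|c^*|\le h/N$, and $Nc_i^*\le c_i+nN$ for $0\le i\le n$.

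\emph{A vector bundle.} Let $V_s$ be the $\F'$-span of the monomials of degree at most $s$ in the roots. Since $\dim V_s\le(s+1)^{d_0}$, there is $s<S$ for which $l=\dim V_s$ and $l'=\dim V_{s+1}$ satisfy $l'\le(1+\eta)l$. Take a basis of monomials $\mu_1,\dots,\mu_{l'}$ of $V_{s+1}$ whose first $l$ elements span $V_s$. For $v=\sum a_j\otimes\mu_j\in E\otimes_{\F'}V_{s+1}$ we set
$$\|v\|_\p=\max_j\deg_\p a_j,\qquad\ev_N(v)=\sum_ja_j^N\mu_j.$$
As $a^N=a$ on $\F'$, we have $\ev_N(a\otimes\mu)=a^N\mu$ for all $\mu\in V_{s+1}$. The same holds for $N'$. By regularity, $\ev_N$ and $\ev_{N'}$ are injective.

Let $Z=(E\otimes V_s)^{n+1}$, an $E$-vector space of dimension $M=(n+1)l$. For $z\in Z$ and $\p|\infty$ put
$$L_{0,\p}(z)=z_0+\sum_{i\ge1}(1\otimes\theta_{i,\p})z_i,\qquad L_{i,\p}(z)=z_i\quad(i\ge1).$$
We define
$$\|z\|_\p=\max_i\big(\|L_{i,\p}(z)\|_\p-c_i^*\big)\ \text{ if }\p|\infty,\qquad\|z\|_\p=\max_i\|z_i\|_\p\ \text{ otherwise}.$$
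The lattices $\{\|z\|_\p\le0\}$ define a vector bundle $\cB$ on the curve of $E$. We write $\dg$ for the degree of a bundle divided by $[E:\F'(T)]$. Explicitly, $\dg=-\sum n_\p\deg_\p\Delta_\p$, where $\Delta_\p$ is the determinant of a fixed basis of the generic fibre with respect to a local basis at $\p$.

For the standard basis of $Z$ we have $\deg_\p\Delta_\p=0$ at the finite places. At an infinite place, $\deg_\p\Delta_\p$ is the largest degree of an $M\times M$ minor of the map $(T^{-c_i^*}L_{i,\p})_i$. Its matrix has $(n+1)l'$ rows. Each row is a constant vector multiplied by a power $T^{-c_i^*}$, and these exponents add up to zero. A minor omits at most $\eta M$ rows, so
$$\dg\cB\ge-\eta Mh/N.\eqno{(8)}$$

\emph{A quotient of negative degree.} Consider the additive map
$$\varphi:Z\to E,\qquad\varphi(z)=\sum_iy_i\ev_N(z_i).$$
We have $\varphi(az)=a^N\varphi(z)$, so its kernel is a subspace of $Z$ and defines a subbundle $\cB_0$. The rank $k$ of $\cB/\cB_0$ is at least $l$, because $\varphi$ is injective on any summand with $y_i\neq0$.

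Let $\|z\|_\p\le0$ and $j<N$. If $\p$ is finite, (6) gives $\deg_\p D_j\varphi(z)\le Nt_\p$. If $\p|\infty$, we write
$$\varphi(z)=\sum_i\sigma_\p^{-1}\big(L_i^*(y)\big)\,\ev_N\big(L_{i,\p}(z)\big).$$
The $L_i^*(y)$ lie in $\F(q)$, so their derivatives also satisfy (7). Leibniz's rule gives
$$\deg_\p D_j\varphi(z)\le Nt_\p+nN-\e h/n.$$

The images under $\varphi$ of a basis of $Z/\ker\varphi$ are independent over $E^N$. Hence they have a nonzero determinant $W$ of the form (1). A change of basis multiplies $W$ by the $N$-th power of its determinant. At each place we estimate $W$ by means of a local basis of $\cB/\cB_0$, lifted to $\cB$. The product formula then gives
$$0\le-N\dg(\cB/\cB_0)-k\e h/n+O(NH).$$
Since $k\e/n\ge l\e/n=2\eta M$, this and (8) yield
$$\dg\cB_0\ge\eta Mh/N-O(H).$$

\emph{Lowering the exponent.} If $C_1$ is large, the last quantity is positive, so $\cB_0\ne0$. By the Riemann--Roch theorem, a bundle of slope greater than $g-1$ has a nonzero section. We apply this to $\cB_0$ twisted by a negative multiple of the polar divisor of $T$. We obtain $z\neq0$ with $\|z\|_\p\le0$ at the finite places and $\|z\|_\p\le-\eta h/N+O(H)$ at the infinite ones.

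Let $x=(\ev_{N'}(z_i))_i$, a nonzero vector of $E^{n+1}$. Let $c'=N'c^*$, so that $|c'|\le h'$. By (6), $\deg_\p x\le t_\p$ at the finite places, while
$$\deg_{c'}(\sigma_\p x)\le t_\p-\eta h'+O(N'H)\qquad\text{for }\p|\infty.$$
Now take a reduced basis (3) for the weight $c'$, with minima $\lambda_j'$. Some coordinate $a=x\cdot b_j^*$ of $x$ in this basis is nonzero. We have $\deg_\p a\le t_\p$ at the finite places. At the infinite ones, (2) and (4) give $\deg_\p a\le\deg_{c'}(\sigma_\p x)-\lambda_j'$. By the product formula,
$$\lambda_0'\le\lambda_j'\le-\eta h'+O(N'H).$$
As $h'\ge C_1N'H$, this is at most $-\eta h'/2=-\e'h'$ when $C_1$ is large. The proposition is proved.

\medskip
We need three more lemmas. The first shows that Proposition A applies to almost all members of a family. The other two deal with the remaining range $H\le h\le CH$. We fix a family, and a nonzero homogeneous $\Delta\in A[U]$ divisible by the leading coefficient of $F$, by its discriminant and by the denominators of the $\Theta_i$.

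\noindent{\bf Lemma 5.1.} \emph{For every $S$ there is a power $N_0$ of $q$ such that, outside a proportion $O(q^{-H/N_0})$ of the $u\in B(H)$, we have $\Delta(u)\ne0$ and the set of all $\Theta_i(u,\alpha)$, where $\alpha$ runs over the roots of $F(u,X)$, is $(S,N_0)$-regular.}

\noindent Proof: Let $\xi_1,\dots,\xi_d$ be the roots of $F$ in a splitting field $\cM$ over $K(U)$. Let $\F''$ be the algebraic closure of $\F_q$ in $\cM$, and put $\cR=\F''[T,U,1/\Delta,\xi_1,\dots,\xi_d]$. Take new indeterminates $Y_{ij}$. By Hensel's lemma, the substitution
$$T\mapsto T+z,\qquad U_i\mapsto U_i+\sum_{j\ge1}Y_{ij}z^j$$
extends uniquely to an $\F''$-homomorphism $\tau:\cR\to\cR[Y][[z]]$ which is the identity modulo $z$.

Since $\cM$ is countable, we can give the $Y_{ij}$ values in $\cM$ such that $z$ and the $m+1$ series $\sum_jY_{ij}z^j$ are algebraically independent over $\cM$. The resulting homomorphism $\cM\otimes_{\F''}\cR\to\cM[[z]]$ is injective. Indeed its source is a finitely generated domain of dimension $m+2$ over $\cM$, and its image has transcendence degree $m+2$.

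Consequently, if $\mu_1,\dots,\mu_k\in\cR$ are independent over $\F''$, some $k\times k$ minor $W\in\cR[Y]$ of the coefficients of $\tau\mu_1,\dots,\tau\mu_k$ is nonzero. Being integral over $A[U,1/\Delta,Y]$, it divides a nonzero element of $A[U,Y]$. Let $W_0$ be the product of $\Delta$ and of these elements, for all independent sets of monomials of degree at most $S$ in the $\Theta_i(U,\xi_j)$. Choose $N_0$ greater than all the exponents of $z$ and all the indices $j$ of the $Y_{ij}$ which occur.

Suppose that $W_0$ does not vanish at $U_i=u_i$, $Y_{ij}=D_ju_i$. This specialization extends to $\cR[Y]$ and sends the $\xi_j$ to the roots of $F(u,X)$. By uniqueness in Hensel's lemma, it transforms $\tau$ into $\sum z^jD_j$. If some specialized monomials are independent over $\overline{\F}_q$, the original ones are independent over $\F''$. Their minor $W$ then specializes to a nonzero determinant (1) with orders less than $N_0$. This proves regularity.

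Finally write $u_i=\sum_{b<N_0}T^bv_{ib}$ with $v_{ib}\in\F_q[T^{N_0}]$. The $D_ju_i$, for $j<N_0$, are obtained from the $v_{ib}$ by an invertible linear map over $A$. So $W_0$ becomes a fixed nonzero polynomial in the $v_{ib}$. These variables run independently through sets of at least $q^{\lfloor H/N_0\rfloor}$ elements. Hence the polynomial vanishes for a proportion $O(q^{-H/N_0})$ of the $u$, as required.

\medskip
The next lemma concerns an analytic curve which is not close to satisfying a linear relation with polynomial coefficients. The unstable points in a short progression can be interpolated by polynomials of bounded degree. This is in the spirit of Bombieri and Pila [BP] and of Huxley [Hu], and exterior powers are used as by Kleinbock and Margulis [KM]. We then compare overlapping progressions. This carries the small degree obtained at the finest scale up to the coarsest scale, where it is impossible.

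\noindent{\bf Lemma 5.2.} \emph{Let $n\ge1$, $0<\e\le1$ and $C\ge1$. There is an integer $s_0$ such that, for every integer $J\ge1$, there are $\eta,\delta,\rho>0$, with $4\delta\le\eta\le1/4$, for which the following holds when $H$ is large. Let $\theta_0=1$, and let $\theta_1,\dots,\theta_n\in\F(q)[[z]]$ satisfy these two conditions.}

\emph{(i) For all $i$ and $j$, the coefficient of $z^j$ in $\theta_i$ has degree at most $(j+1)\delta H$.}

\emph{(ii) If $P_0,\dots,P_n\in\F(q)[z]$ have degree less than $s_0$ in $z$ and their largest coefficient has absolute value $1$, then one of the first $J$ coefficients of $\sum P_i\theta_i$ has degree at least $-\delta H$.}

\noindent\emph{Put $M=\lfloor(1-\eta)H\rfloor$. Then, among the $w\in A$ with $\deg w<M$, those for which $\theta(w/T^H)$ is $(h,\e)$-unstable for some $h\in[H,CH]$ form a proportion at most $q^{-\rho H}$.}

\noindent Proof: Put $\gamma=\e/n$. For $0<\tau\le1/2$ define
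$$\kappa(\tau)=\lceil2(n+5)C/\tau\rceil,\qquad s(\tau)=\lfloor2^{n+4}\kappa(\tau)C/\gamma\rfloor+1.$$
We take $s_0=s(1/2)$. Given $J$, we put
$$\eta=\frac{\gamma}{4J},\qquad\delta=\frac{\eta}{J+3},\qquad s_1=s(\eta),\qquad\ell=\Big\lfloor H\min\Big(\frac\eta2,\frac{\gamma}{10s_1}\Big)\Big\rfloor.$$
Write $z_w=w/T^H$. Since $\deg z_w\le-\eta H$, the series converge at $z_w$, and their Taylor expansions at $z_w$ still satisfy (i).

\emph{First step: an isolated short vector.} To each unstable $w$ we attach an integer $h$, a weight $c$ and the minima $\lambda_j$, which lie in $[-h,nh]$. There are $H^{O(1)}$ possible values for these data. We fix one and let $\Omega$ be the corresponding set of $w$. It suffices to prove that $\#\Omega=O(q^{M-\ell})$.

As $\lambda_0\le-\e h$ and $\lambda_n\ge0$, there is $k\in\{1,\dots,n\}$ with $\lambda_k-\lambda_{k-1}\ge\gamma H$. Put $\Lambda=\lambda_0+\dots+\lambda_{k-1}$. The partial sums of the $\lambda_j$ are convex and the full sum is zero, so
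$$-nCH\le\Lambda\le-\gamma H.$$

For $I\subset\{0,\dots,n\}$ with $k$ elements, put $L_I=\bigwedge_{i\in I}L_i$ and $c_I=\sum_{i\in I}c_i$. Let $G(z)$ be the matrix of the forms $T^{-c_I}L_I$ attached to $\theta(z)$. The matrix of the $L_I$ and its inverse have entries $0$, $\pm1$ or $\pm\theta_i(z)$. For $w\in\Omega$ let $v_w=b_0\wedge\dots\wedge b_{k-1}$. Taking the $k$-th exterior power of (3), we get
$$\deg\big(G(z_w)v_w\big)=\Lambda,\qquad0\le\deg v_w\le2CH,\eqno{(9)}$$
and, for $v\in\bigwedge^kA^{n+1}$,
$$\deg\big(G(z_w)v\big)<\Lambda+\gamma H\quad\Longrightarrow\quad v\in Kv_w.\eqno{(10)}$$

\emph{Second step: interpolation.} Let $\tau$ be $1/2$ or $\eta$, and write $\kappa=\kappa(\tau)$, $s=s(\tau)\le s_1$. Consider a progression
$$\Pi=\{w_0+T^ay:\ y\in A,\ \deg y<2\ell\},$$
where $\deg w_0<M$, $a\geq 0$ and $a+2\ell\le(1-\tau)H$. Suppose that $\Pi$ contains at least $s$ points of $\Omega$. We claim that there is a nonzero polynomial $\omega(z)$, of degree less than $s$ in $z$ and with coefficients in $\bigwedge^kK^{n+1}$, such that
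$$\omega(z_w)\in Kv_w\qquad\text{for all }w\in\Pi\cap\Omega.\eqno{(11)}$$

We use $y$ as the variable, since $z$ is an affine function of $y$. Let $G_0(y)$ be the Taylor polynomial of $G$ of degree $\kappa$ at $y=0$. On $\Pi$, the term of order $j$ in the Taylor series has degree at most $CH+(j+1)\delta H-j\tau H$. As $\delta\le\tau/2$, we have on $\Pi$
$$\deg(G-G_0)\le2CH-\kappa\tau H/2\le-(n+3)CH.\eqno{(12)}$$

Take $s$ points of $\Pi\cap\Omega$, with parameters $y_1,\dots,y_s$ and vectors $v_1,\dots,v_s$. We look for $\omega$ in the form
$$\omega(y)=\sum_{t=1}^s\beta_tv_t\prod_{t'\ne t}(y-y_{t'}),\qquad\beta_t\in A,\quad\deg\beta_t\le\gamma H/2.$$
Its coefficients, and its values on $\Pi$, are integral of degree at most $\gamma H/2+2CH+2\ell s\le3CH$. We require the coefficients of $y^{s-\kappa},\dots,y^{s-1}$ to vanish. This imposes at most $2^{n+3}\kappa CH$ linear conditions over $\F_q$ on more than $s\gamma H/2$ unknowns. By the choice of $s$ there is a nontrivial solution, and evaluation at the $y_t$ shows that $\omega\ne0$.

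The polynomial $G_0(y)\omega(y)$ now has degree less than $s$ in $y$. By (9) and (12), its values at the $y_t$ have degree at most $\Lambda+\gamma H/2+2\ell s$. In Lagrange's formula the denominators are nonzero elements of $A$. Hence all its values on $\Pi$ have degree at most
$$\Lambda+\gamma H/2+4\ell s<\Lambda+\gamma H.$$
By (12), the same bound holds for $G\omega$. So (10) gives (11).

\emph{Third step: from the finest scale to the coarsest.} Write $M=a_0+b\ell$ with $0\le a_0<\ell$. Then $2\le b=O(1)$. For $0\le i<b$, we call \emph{$i$-line} a set of the form
$$\{w+T^{a_0+i\ell}y:\ y\in A,\ \deg y<\ell\},\qquad\deg w<M.$$
Put $J'=2s_1+J$. As long as some line meets $\Omega$ in a nonempty set of fewer than $J'$ points, we delete these points from $\Omega$. Each line is used at most once, so at most $bJ'q^{M-\ell}$ points are deleted. We shall show that no point survives, which gives the required bound.

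Suppose that $w$ survives. Then each line through $w$ contains at least $J'$ points of $\Omega$. For $0\le i\le b-2$ let
$$\Pi_i=\{w+T^{a_0+i\ell}y:\ \deg y<2\ell\}.$$
It contains both the $i$-line and the $(i+1)$-line through $w$. The second step, with $\tau=\eta$, gives a polynomial $\omega_i(z)$ of degree less than $s_1$ attached to $\Pi_i$. For $i=0$ we can use $\tau=1/2$, since $3\ell\le H/2$. So we take $\omega_0$ of degree less than $s_0$.

The $2\times2$ minors of the pair $(\omega_i,\omega_{i+1})$ have degree less than $2s_1$. By (11) they vanish at the points of $\Omega$ on the $(i+1)$-line through $w$, so they are zero. Hence all the $\omega_i$ are proportional over $K(z)$.

On the $(b-1)$-line through $w$ there are $J$ points $w_1,\dots,w_J$ of $\Omega$ at which $\omega_{b-2}$ does not vanish. Writing $z_t=z_{w_t}$, we obtain
$$\omega_0(z_t)\in Kv_{w_t},\qquad\deg(z_t-z_{t'})\ge M-\ell-H\ge-2\eta H\quad(t\ne t').\eqno{(13)}$$

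\emph{Fourth step: the contradiction.} Multiply $\omega_0$ by a power of $T$ so that its largest coefficient has absolute value $1$. Suppose that this coefficient occurs in the coordinate indexed by $I'$. Choose $I''\subset I'\setminus\{0\}$ with $k-1$ elements, and put $I=I''\cup\{0\}$. Then $c_I\le0$, and (ii) applies to
$$\psi(z)=L_I(\omega_0(z))=\sum_{i\notin I''}\pm\,\theta_i(z)\,\omega_{0,I''\cup\{i\}}(z)=\sum_{j\ge0}\psi_jz^j.$$

We have $\deg\omega_0(z_t)\le0\le\deg v_{w_t}$. So (9) and (13) give $\deg\psi(z_t)\le\Lambda+c_I\le-\gamma H$. For $j<J$, the divided difference of $\psi$ at $z_1,\dots,z_{j+1}$ therefore has degree at most
$$-\gamma H+2J\eta H=-\gamma H/2<-\delta H.$$
This divided difference equals $\psi_j+\sum_{i>j}\psi_i\,\mathsf h_{i-j}(z_1,\dots,z_{j+1})$, where the $\mathsf h$ are the complete symmetric polynomials. By (i) we have $\deg\psi_i\le(i+1)\delta H$. So the sum over $i>j$ has degree at most $(J+1)\delta H-\eta H<-\delta H$. Thus $\deg\psi_j<-\delta H$ for all $j<J$. This contradicts (ii) and proves the lemma.

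\medskip
The last lemma provides such curves inside a family.

\noindent{\bf Lemma 5.3.} \emph{For every $s_0$ there are a nonzero $e\in A^{m+1}$, an integer $J$, a nonzero $\Delta_1\in A[U]$ and a constant $C_2\ge1$ with the following property. Let $x\in\cO^{m+1}$ and $t\ge1$ satisfy $\deg\Delta_1(x)\ge-t$. Then $\deg\Delta(x)\ge-C_2t$. Moreover, for each of the $d$ power series $\alpha(z)$ which are roots of $F(x+ze,X)$, the series $\theta_i(z)=\Theta_i(x+ze,\alpha(z))$ satisfy (i) and (ii), and $\alpha(z)$ satisfies (i), with $C_2t$ in place of $\delta H$.}

\noindent Proof: Let $Y=(Y_0,\dots,Y_m)$ be indeterminates and $K_0=K(U,Y)$. We first check that $F(U+zY,X)$ is irreducible over $\overline{K_0}(z)$, which is a case of Bertini's theorem.

The field $\mathcal F=K(U)[X]/(F)$ is a regular extension of $K$. The ring $\mathcal F_z=K_0(z)[X]/(F(U+zY,X))$ is a field, separably generated over $K_0$. With a second variable $z'$, the elements $U+zY$, $U+z'Y$, $z$, $z'$ are algebraically independent generators of $K_0(z,z')$ over $K$. Hence $\mathcal F_z\otimes_{K_0}\mathcal F_{z'}$ embeds in a localization of the domain $(\mathcal F\otimes_K\mathcal F)[z,z']$. It follows that $K_0$ is algebraically closed in $\mathcal F_z$. So $\mathcal F_z$ is regular over $K_0$, which is the irreducibility we wanted.

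Let $\cR_1=A[U,1/\Delta][X]/(F)$, and let $\xi(z)\in\cR_1[Y][[z]]$ be the root of $F(U+zY,X)$ which lifts the class of $X$. It has degree $d$ over $\overline{K_0}(z)$. Therefore, with $\Theta_0=1$, the series
$$z^b\,\Theta_i(U+zY,\xi(z))\qquad(0\le i\le n,\ 0\le b<s_0)$$
are linearly independent over $\overline{K_0}$. For some $J$, the matrix of their first $J$ coefficients has a nonzero minor $W(Y)\in\cR_1[Y]$ of order $(n+1)s_0$. Choose a nonzero $e\in A^{m+1}$ with $W(e)\ne0$. Then choose a nonzero multiple $\Delta_1$ of $\Delta$ in $A[U]$ which is divisible by $W(e)$ in $\cR_1$.

Now specialize $U$ to $x$ and $X$ to $\alpha(0)$. The elements $1/\Delta(x)$ and $\alpha(0)$ have degree at most $O(t)$. The same is then true of the image of any fixed element of $\cR_1[1/\Delta_1]$. Applying this to the entries of the inverse of the matrix with determinant $W(e)$, we get (ii). Applying it to $1/F_X$ and using Lemma 1, we get (i) for $\alpha(z)$. The same bound holds for $1/\Delta(x+ze)$, hence for the $\theta_i(z)$. This proves the lemma.

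\medskip
\noindent\emph{Proof of Theorem B:}

We may assume $\e\le1$. Suppose that (5) fails for some nonzero $x$. Put
$$\pi=\sum_{i\ge1}\max(0,\deg x_i),\qquad a=\Big\lfloor\frac{\e(H+\pi)}{n+1}\Big\rfloor,\qquad h=2(H+\pi).$$
Define a weight by $c_i=\max(0,\deg x_i)+a$ for $i\ge1$. Then $|c|\le h$ and $\deg_cx\le-a$. So, for $H$ large, $\theta$ is $(h,\e_1)$-unstable with $h\ge H$ and $\e_1=\e/(4(n+1))$.

Take $S$ from Proposition A, applied with $d_0=nd$ and $\e_1$, and then take $N_0$ from Lemma 5.1. We discard the exceptional $u$ of that lemma. Let $f$ be the product of the distinct primitive minimal polynomials of the $\theta_i$. It is separable of degree at most $nd$, and its set of roots is $(S,N_0)$-regular. Each of these minimal polynomials divides the specialization of the characteristic polynomial of some $\Theta_i$. So, by Gauss's lemma, the coefficients of $f$ have degree at most $C_0H$, where $C_0\ge1$ depends only on the family.

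If $h\ge C_0H$, we apply Proposition A with $C_0H$ in place of $H$. In all cases we obtain $\e_2>0$ and $C\geq 1$, independent of $u$ and $H$, such that
$$\theta\ \text{ is }(h',\e_2)\text{-unstable for some }h'\in[H,CH].\eqno{(14)}$$
It remains to count the $u$ for which some root satisfies (14). Lemma 5.2, applied with $\e_2$ and $C$, gives $s_0$. Lemma 5.3 then gives $e$, $J$, $\Delta_1$ and $C_2$. Finally Lemma 5.2 gives $\eta$, $\delta$ and $M$.

Put $t=\delta H/C_2$. The proportion of $u\in B(H)$ with $\deg\Delta_1(u/T^H)<-t$ decreases exponentially with $H$. This is seen by induction on the number of variables. Indeed, let $\Delta_1$ have degree $d_1\ge1$ in its last variable. If its leading coefficient in this variable takes a value of degree at least $-t/2$, then the last variable must lie within $q^{-t/(2d_1)}$ of one of $d_1$ roots.

For $H$ large, $B(H)$ is a disjoint union of classes $\{u+we:\ \deg w<M\}$. We discard the classes in which no element satisfies $\deg\Delta_1(u/T^H)\ge-t$. In each remaining class we choose such an element $u$ and put $x=u/T^H$. By homogeneity, the parameters $u+we$ and $x+z_we$ give the same roots and the same values of the $\Theta_i$. Since $\deg\Delta(x)\ge-\delta H$ and $\deg z_w\le-\eta H$, we have $\Delta(x+z_we)\ne0$ for large $H$. So these roots are distinct, and they are the values at $z_w$ of the $d$ series $\alpha(z)$ of Lemma 5.3.

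If $\alpha(0)\notin\F(q)$, an automorphism over $\F(q)$ sends $\alpha(z)$ to another of these series, and so $\alpha(z_w)\notin\F(q)$. Hence the roots in $\F(q)$ all come from series with coefficients in $\F(q)$. We apply Lemma 5.2 to each of these series, of which there are at most $d$. It shows that (14) occurs for an exponentially small proportion of the class, uniformly in the class. All the sets discarded are also of exponentially small proportion. The theorem follows.

\medskip
\noindent\emph{Proof of Corollary C:}

The polynomial $F=\sum_{i\in I}U_iX^i$ is homogeneous in $U$. It is absolutely irreducible, being monic and linear in $U_0$, and it is separable since $F_X\ne0$. We apply Theorem B with $\Theta_i=X^i$ for $1\le i\le d-1$, and with $\e/d$ in place of $\e$.

Inequality (5) shows that $\alpha$ has degree $d$. Taking $x_i=0$ for $i>n$, it gives $w_n(\alpha)\le n+\e$, while $w_n(\alpha)\ge n$ follows from the box principle. If $P/Q=[a_1,\dots,a_j]$ in lowest terms, then $|Q\alpha-P|=|a_{j+1}Q|^{-1}$ and $\deg Q=\deg a_2+\dots+\deg a_j$. So (5) gives the stated bound for $\deg a_{j+1}$.

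Finally, the linear forms $\sum_Ix_i$ and $\sum_Iix_i$ are independent. Hence there is a point $x$ with coordinates in $\cO$ for which $1$ is a simple root of $F(x,X)$. By Hensel's lemma, $F(u,X)$ has a root in $\F(q)$ whenever $u/T^H$ lies in a fixed neighbourhood of $x$. The equations with a root in $\F(q)$ thus form a proportion of $B(H)$ which is bounded below, and this completes the proof.

\heading{References}
{\small\parindent=0pt\parskip=2pt

[BP] E. Bombieri and J. Pila, The number of integral points on arcs and ovals, Duke Math. J. 59 (1989).

[BS] L. Baum and M. Sweet, Continued fractions of algebraic power series in characteristic 2, Ann. of Math. 103 (1976).

[DM] H. Derksen and D. Masser, Linear equations over multiplicative groups, recurrences, and mixing I, Proc. London Math. Soc. 104 (2012).

[GV] A. Garcia and J. F. Voloch, Wronskians and linear independence in fields of prime characteristic, Manuscripta Math. 59 (1987).

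[Hu] M. N. Huxley, The rational points close to a curve, Ann. Scuola Norm. Sup. Pisa 21 (1994).

[KM] D. Kleinbock and G. Margulis, Flows on homogeneous spaces and Diophantine approximation on manifolds, Ann. of Math. 148 (1998).

[KTV] M. Kim, D. Thakur and J. F. Voloch, Diophantine approximation and deformation, Bull. Soc. Math. France 128 (2000).

[L] A. Lasjaunias, Algebraic continued fractions in $\F_q((T^{-1}))$ and recurrent sequences in $\F_q$, Acta Arith. 133 (2008).

[LM] A. Lasjaunias and B. de Mathan, Thue's theorem in positive characteristic, J. Reine Angew. Math. 473 (1996).

[M1] K. Mahler, An analogue to Minkowski's geometry of numbers in a field of series, Ann. of Math. 42 (1941).

[M2] K. Mahler, On a theorem of Liouville in fields of positive characteristic, Canad. J. Math. 1 (1949).

[MR] W. Mills and D. Robbins, Continued fractions for certain algebraic power series, J. Number Theory 23 (1986).

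[O1] C. Osgood, Effective bounds on the ``diophantine approximation'' of algebraic functions over fields of arbitrary characteristic and applications to differential equations, Indag. Math. 37 (1975).

[O2] C. Osgood, Sometimes effective Thue--Siegel--Roth--Schmidt--Nevanlinna bounds, or better, J. Number Theory 21 (1985).

[S1] W. M. Schmidt, Simultaneous approximation to algebraic numbers by rationals, Acta Math. 125 (1970).

[S2] W. M. Schmidt, On continued fractions and diophantine approximation in power series fields, Acta Arith. 95 (2000).

[St] N. Steinmetz, Eine Verallgemeinerung des zweiten Nevanlinnaschen Hauptsatzes, J. Reine Angew. Math. 368 (1986).

[Sti] H. Stichtenoth, Algebraic Function Fields and Codes, 2nd ed., Springer, 2009.

[T1] D. Thakur, Diophantine approximation exponents and continued fractions for algebraic power series, J. Number Theory 79 (1999).

[T2] D. Thakur, Higher Diophantine approximation exponents and continued fraction symmetries for function fields, Proc. Amer. Math. Soc. 139 (2011).

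[T3] D. Thakur, From rationality to transcendence in finite characteristic, Journ\'ees annuelles, Soc. Math. France (2012), 21--48.

[V] J. F. Voloch, Diophantine approximation in positive characteristic, Period. Math. Hungar. 19 (1988).

[W] J. T.-Y. Wang, An effective Roth's theorem for function fields, Rocky Mountain J. Math. 26 (1996).

}
\end{document}
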